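\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}{Algorithm}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Cm}{\mathcal C}
\newcommand{\Pc}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\mode}{\mathsf{mode}}
\newcommand{\median}{\mathsf{median}}

\title{Monitoring Event Frequencies with the Fewest Counters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A limit monitor reads an infinite sequence of events and converges to the long-run value of a statistic, such as the mode or the median. Ferr\`ere, Henzinger, and Kragl showed that over finite connected Markov chains four counters suffice for this task, however many different events there are. We show that two counters suffice and that one does not. With three counters no probabilistic assumption is needed: our monitor finds the mode or median of the limit frequencies on every sequence for which these exist. We prove that for the mode over three or more events, this cannot be done with two counters. Both upper bounds extend to Boolean combinations of linear inequalities over frequencies, provided that the truth value is locally constant at the limit frequencies. Without a proviso of this kind, we show that the number of counters must grow linearly with the number of events.
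\end{abstract}

\section{Introduction}

A runtime monitor runs next to a system, observes its events one at a time, and maintains a verdict. Because it shares resources with the system, it should be small. For quantitative properties a natural measure of size is the number of unbounded counters. Consider the \emph{mode}, the most frequent event in a sequence over an alphabet $\Sigma$. Ferr\`ere, Henzinger, and Kragl~\cite{FHK} proved that reporting the mode of every prefix takes at least $|\Sigma|-1$ counters. They then introduced \emph{limit monitoring}, where the verdict only has to converge to the right value, and showed that four counters are enough if the events come from a finite connected Markov chain.

Their result leaves two questions. How many counters are really needed? And what does the Markov assumption contribute? For the mode we answer both. Over Markov chains the optimal number is two. Over arbitrary sequences with convergent frequencies it is three, as soon as $|\Sigma|\ge3$.

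The monitor of~\cite{FHK} spends two counters on cutting the input into growing chunks and two on counting letters inside a chunk. Our two-counter monitor keeps all its data in the prime factorization of one counter and uses the other counter for arithmetic. The input does not wait for this arithmetic, so the monitor sees only isolated letters, at positions that depend on what it saw before. On a periodic chain such a sample can be biased. We arrange the computation so that the distance between consecutive samples of a batch is eventually $1$ modulo every possible period, which removes the bias.

An adversary can defeat this monitor by changing only the sampled letters. A third counter lets us count a letter over a chunk whose length is comparable to the whole past, and then recover its frequency to any precision. The hardest result of this paper is that the third counter is necessary. Its proof has to cover two-counter monitors that simulate Turing machines, and output functions that may read arbitrary information off the counter values.

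Our contributions are the following.
\begin{enumerate}
\item We show that one counter cannot limit monitor the mode or the median, even for independent letters, and that two counters cannot find the mode on all sequences with convergent frequencies (Section~\ref{sec:lower}).
\item We limit monitor the mode and the median over Markov chains with two counters (Sections~\ref{sec:sparse} and~\ref{sec:mode}).
\item We remove the Markov assumption with three counters. In particular, we obtain limit monitors over all stationary ergodic processes (Sections~\ref{sec:three} and~\ref{sec:mode}).
\item We extend both constructions to the frequency formulas of~\cite{FHK} under a stability condition. We also show that the four-counter bound stated there for formulas needs a condition of this kind (Section~\ref{sec:general}).
\end{enumerate}
These results concern memory only. Our monitors converge far more slowly than those of~\cite{FHK}.

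\subsection{Related Work}

The closest work is~\cite{FHK}. We use its machine model and its definition of limit monitoring, as well as its idea of measuring different letters on different parts of the input. We know of no earlier improvement of its four-counter bound. Hierarchies in the number of counters are known for safety monitors~\cite{FHS} and for approximate quantitative monitors~\cite{HS}. Fairness monitors estimate quantities of Markov chains with confidence intervals, using registers with richer arithmetic~\cite{HKKM}.

In statistics, inference with bounded memory goes back to Cover and Hellman; see~\cite{BOS} for a survey. A finite automaton cannot distinguish two nondegenerate coins with vanishing error~\cite{HC}, but it can if its transitions may depend on the time~\cite{Cover}. A counter monitor has to build any such clock from its own counters. For the different task of predicting the next letter, counters give no asymptotic advantage over finite automata~\cite{CFBM}.

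Several of our tools are classical. The encoding of registers by prime powers is due to Minsky~\cite{Minsky}. Keeping a hypothesis until it fails a test is Gold's identification by enumeration~\cite{Gold}, and our use of shrinking margins is in the spirit of Dembo and Peres~\cite{DP}. Our two-counter lower bound uses words of minimal rank, a standard device of automata theory. It also pumps computations along arithmetic progressions, as in the study of functions that two-counter machines cannot compute~\cite{Schroeppel}.

\section{Definitions}

Let $\Sigma$ be a finite alphabet with $|\Sigma|\ge2$. We write $w_{..n}$ for the prefix of length $n$ of a word $w$, and $|w|_\sigma$ for the number of occurrences of $\sigma$ in $w$. An $\omega$-word $w$ \emph{has frequencies} $f=(f_\sigma)_{\sigma\in\Sigma}$ if $|w_{..n}|_\sigma/n\to f_\sigma$ for all $\sigma$.

\subsection{Sequential Statistics}

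A \emph{statistic} is a function $\mu:\Sigma^*\to\Lambda$. In this paper $\Lambda$ is finite, so a sequence in $\Lambda$ converges when it is eventually constant.

\begin{example}[Mode and Median]\label{ex:stat}
A nonnegative vector $f\in\mathbb R^\Sigma$ has \emph{mode} $a$ if $f_a>f_\sigma$ for all $\sigma\ne a$. For ordered $\Sigma$, it has \emph{median} $a$ if
$\sum_{\sigma\le a}f_\sigma>\sum_{\sigma>a}f_\sigma$ and $\sum_{\sigma\ge a}f_\sigma>\sum_{\sigma<a}f_\sigma$.
We write $\mode(f)$ and $\median(f)$ for these letters, with value $\bot$ if there is none. Applied to the letter counts of a word, both are statistics. For either statistic $\mu$ and each letter $a$ there is a finite set $\Gamma_a\subseteq\Z^\Sigma$ with
\begin{equation}\label{eq:gamma}
\mu(f)=a\iff \gamma\cdot f>0\text{ for all }\gamma\in\Gamma_a .
\end{equation}
\end{example}

\subsection{Counter Monitors}

A \emph{term} has the form $c$ or $x+c$, where $x$ is a counter and $c\in\N$. A \emph{test} is a conjunction of inequalities $t\le t'$ between terms and of their negations. An \emph{update} simultaneously assigns a term to each counter. Thus counters can be increased, reset, copied, and compared, but there is no decrement.

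\begin{definition}[Counter Monitor~\cite{FHK}]
A \emph{counter monitor} has finitely many locations, counters, and edges. Each edge joins two locations and carries a letter, a test, and an update. A \emph{configuration} consists of a location and a value in $\N$ for each counter. In every configuration, each letter enables exactly one edge. The monitor starts in a fixed location with all counters zero, and takes one edge per input letter. Its \emph{output} is given by an arbitrary function from configurations to $\Lambda$.
\end{definition}

Our lower bounds allow arbitrary output functions. In the monitors we construct, the output depends only on the location.

\subsection{Probabilistic Generators}

A \emph{Markov chain} is always finite and strongly connected, with states labeled by letters. It may be periodic, several states may share a label, and the initial distribution is arbitrary. It generates the sequence of labels of the visited states. An \emph{ergodic generator} is a Markov chain or a stationary ergodic process over $\Sigma$.

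The stationary distribution of a Markov chain has full support. Hence the law of the chain is absolutely continuous with respect to that of its stationary version, which is ergodic. Almost-sure statements about stationary ergodic processes therefore hold for all ergodic generators. In particular, each ergodic generator has a vector $f$ such that, almost surely, its word has frequencies $f$ and contains no letter of frequency zero. We also use the following result.

\begin{theorem}[Recurrence {\cite{Atkinson}, \cite[Section 6.3]{Durrett}}]\label{thm:rec}
The partial sums of a bounded, integer-valued, stationary ergodic sequence of mean zero are almost surely equal to zero infinitely often.
\end{theorem}

\section{The Limit-Monitoring Problem}\label{sec:problem}

\begin{definition}[Limit Monitoring~\cite{FHK}]\label{def:limit}
A monitor $\A$ \emph{limit monitors} a statistic $\mu$ over a class of processes if the following holds for every process in the class and every $v\in\Lambda$: the output of $\A$ converges to $v$ almost surely if and only if $\mu(w_{..n})$ does.
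\end{definition}

The monitor may depend on $\Sigma$ and $\mu$, but not on the process. For the mode and the median, convergence is determined by the frequencies.

\begin{proposition}\label{prop:conv}
Let $\mu$ be the mode or the median. Over an ergodic generator with frequencies $f$, the statistic $\mu$ converges to $v$ almost surely if and only if $v=\mu(f)\ne\bot$.
\end{proposition}

We also consider a requirement that involves no probabilities.

\begin{definition}[Pathwise Monitoring]
Let $\mu$ be the mode or the median. A monitor is a \emph{pathwise monitor} of $\mu$ if its output converges to $\mu(f)$ on every $\omega$-word that has frequencies $f$ with $\mu(f)\ne\bot$.
\end{definition}

Pathwise monitors apply to chains that are not connected and to stationary processes that are not ergodic. They also apply to systems controlled by an adversary who knows the monitor, as long as the frequencies converge. Our main result is the following.

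\begin{theorem}\label{thm:main}
Let $\mu$ be the mode or the median.
\begin{enumerate}
\item Over Markov chains, $\mu$ can be limit monitored with two counters, but not with one.
\item There is a pathwise monitor of $\mu$ with three counters that also limit monitors $\mu$ over all ergodic generators.
\item If $|\Sigma|\ge3$, then every pathwise monitor of the mode has at least three counters.
\end{enumerate}
\end{theorem}

For $|\Sigma|=2$, two counters compute the mode exactly, so the hypothesis of the third item is needed. Proofs that are not given in the main text are in the appendix.

\section{Lower Bounds}\label{sec:lower}

A single counter cannot distinguish two coins in the limit.

\begin{theorem}\label{thm:one}
Consider a one-counter monitor over $\{0,1\}$, started in any configuration, and two i.i.d.\ processes that give both letters positive probability. If the output converges almost surely to $v$ over the first process and to $v'$ over the second, then $v=v'$.
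\end{theorem}

The i.i.d.\ processes on two letters with probabilities $(\frac34,\frac14)$ and $(\frac14,\frac34)$ are Markov chains with different modes and different medians. This gives the lower bound in Theorem~\ref{thm:main}(1). Theorem~\ref{thm:main}(3) follows from the next result by restricting the input to three letters.

\begin{theorem}\label{thm:two}
No two-counter monitor is a pathwise monitor of the mode over $\{a,b,c\}$.
\end{theorem}

The proof has two parts. While both counters are large and far apart, a monitor can only accumulate two weighted sums, and these do not determine the mode of three letters. We deduce that on suitable inputs the smaller counter must always catch up with the larger one. We call such a phase a \emph{race}.

We then distinguish two kinds of races. In a \emph{rigid} race, the point where the counters meet is essentially independent of the input, so an adversary can exchange almost all letters unnoticed. In a \emph{flexible} race the meeting point does depend on the input. Then the adversary can steer it, by changes of vanishing density, into configurations with a wrong output.

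\section{Efficient Limit Monitoring}\label{sec:upper}

Our monitors work in rounds $k=1,2,\dots$. Round $k$ has two steps.
\begin{enumerate}
\item For each letter $\sigma$ in turn, call a procedure that returns a rational estimate $g_k(\sigma)\ge0$ of its frequency.
\item Update the output by a terminating computation on $g_k$ and stored data.
\end{enumerate}
On a word $w$ with frequencies $f$, we call the estimates \emph{consistent} if $g_k\to f$ and, for each $\sigma$ that does not occur in $w$, we have $g_k(\sigma)=0$ for all large $k$. We first show how to compute with two counters. We then give two procedures for step~1, whose consistency does not depend on the computation in step~2.

\subsection{Computing with Two Counters}\label{sec:compute}

Let $u>v\ge1$ be fixed integers, and suppose that $x=N\ge1$ and $y=0$. To \emph{multiply $x$ by $u/v$}, the monitor consumes letters in groups of $u-v$. Every letter adds $1$ to $x$, and the last letter of a group also adds $u$ to $y$. At the first group end at which this would give $y\ge x$, the monitor resets $y$ instead and stops. Without the reset we have $y-x=tv-N$ after $t$ groups. So the final value of $x$ is
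\begin{equation}\label{eq:mult}
N+(u-v)\lceil N/v\rceil\ \in\ [\,uN/v,\ uN/v+u\,),
\end{equation}
and it is exactly $uN/v$ if $v$ divides $N$. The number of consumed letters equals the increase of $x$.

A \emph{program} has finite control and registers $r_1,\dots,r_h$ over $\N$. It can increment a register, test it for zero, decrement it if it is positive, and set the output. Programs can compute all computable functions~\cite{Minsky}. To simulate a program, fix primes $3<p_1<\dots<p_h<p_0$. The monitor sets $x:=1$ on the first letter. From then on, between instructions, $r_i$ is the exponent of $p_i$ in $x$.
\begin{itemize}
\item To increment $r_i$, it multiplies $x$ by $p_i$.
\item To decrement $r_i$, it multiplies $x$ by $p_0/p_i$.
\item To test $r_i$ for zero, it inspects $x\bmod p_1\cdots p_h$, which it tracks in its location.
\end{itemize}
The exponent of $p_0$ is the number of decrements so far. Factors $2$ and $3$ in $x$ do not affect the simulation. The current output is kept in the location. Tests and output instructions consume no letters and are merged into the next edge. This is possible because our programs never loop on such instructions alone.

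\subsection{An Ergodic Theorem over Sparse Samples}\label{sec:sparse}

We give programs an instruction \textbf{read}. It consumes one letter, leaves both counters unchanged, and records in the location whether that letter is $\sigma$. All other letters are ignored. The positions of the reads must be chosen with care.

\begin{example}
The word $(aab)^\omega$ is generated by a Markov chain and has mode $a$. A monitor that samples the positions $3,9,27,\dots$ sees only $b$.
\end{example}

The following procedure takes $k$ samples. It counts in units of $k!$, so that the time spent between samples vanishes modulo every small number.

\begin{algorithm}[Two-counter estimate of $f_\sigma$ in round $k$]\label{alg:sample}\leavevmode
\begin{tabbing}
\qquad\=\qquad\=\qquad\=\kill
\>$m:=k!$;\quad $m':=0$;\quad $c:=k!$;\quad $l:=k\cdot k!$\\
\>\textbf{while} $l>0$:\\
\>\>\textbf{read}\\
\>\>\textbf{while} $m>0$:\\
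\>\>\>decrement $m$ and $l$; increment $m'$\\
\>\>\>\textbf{if} the letter read was $\sigma$: increment $c$\\
\>\>\textbf{while} $m'>0$: decrement $m'$; increment $m$\\
\>\textbf{return} $(c/k!-1)/k$
\end{tabbing}
\end{algorithm}

The returned value is the fraction of the $k$ samples that equal $\sigma$.

\begin{lemma}\label{lem:gaps}
Let $1\le d<k$, and let $t_1<\dots<t_k$ be the positions read during a call of Algorithm~\ref{alg:sample} in round $k$. Then $t_{j+1}-t_j\ge k$ and $t_{j+1}-t_j\equiv1\pmod d$ for all $j<k$.
\end{lemma}
\begin{proof}
Let $x_j$ be the value of $x$ at the $j$th read, so that $t_{j+1}-t_j=1+x_{j+1}-x_j$. Exactly $3\cdot k!$ decrements separate two reads, which gives the first claim.

For any integer $p$, the sequence $p^n\bmod d$ is periodic from $n=d$ on, with a period that is at most $d$ and hence divides $k!$. At every read of the call, $c$ and $l$ are positive multiples of $k!$, and all other registers have the same values. The exponent of $p_0$ is at least $k-1\ge d$ because of the earlier rounds, and it grows by $3\cdot k!$ between reads. Hence $x_{j+1}\equiv x_j\pmod d$.
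\end{proof}

So the samples pass through the cyclic classes of a periodic chain in order, and the chain has time to mix within each class. This yields an ergodic theorem for the samples.

\begin{theorem}\label{thm:sample}
Over every Markov chain, the estimates of Algorithm~\ref{alg:sample} are almost surely consistent.
\end{theorem}

\subsection{Estimation without Probabilistic Assumptions}\label{sec:three}

With a third counter $z$ we can count $\sigma$ during an entire multiplication of $x$. The result is then held in the ratio $z/x$, and the program has to extract it although each of its own instructions changes $x$. We preserve the ratio by applying the same multiplications to $z$, again with the help of $y$.

\begin{algorithm}[Three-counter estimate of $f_\sigma$ in round $k$]\label{alg:measure}\leavevmode
\begin{enumerate}
\item Set $z:=x$. Multiply $x$ by $2$, and add $1$ to $z$ for each $\sigma$ consumed during this multiplication.
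\item From here until the call returns, follow each multiplication of $x$ that simulates an increment or decrement by the same multiplication of $z$.
\item For $l=1,\dots,k$ do the following. Find $i,j\in\N$ such that $s_l=2^i/3^j$ satisfies $l/k<2s_l-1<(l+1)/k$. Double $x$ alone $i$ times and triple $z$ alone $j$ times. Test whether $x\le z$. Then triple $x$ alone $j$ times and double $z$ alone $i$ times.
\item Return the number of successful tests divided by $k$.
\end{enumerate}
\end{algorithm}

The search in step~3 terminates because the numbers $2^i/3^j$ are dense in the positive reals. The copy in step~1 and the test in step~3 are merged into the next edge.

\begin{theorem}\label{thm:measure}
On every $\omega$-word that has frequencies, the estimates of Algorithm~\ref{alg:measure} are consistent.
\end{theorem}

\subsection{Monitoring the Mode and the Median}\label{sec:mode}

It is not enough to output $\mu(g_k)$. If $\mu(f)=\bot$, the statistic diverges, while $\mu(g_k)$ might converge. We therefore require a positive margin, and lower it only when the current candidate fails.

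\begin{algorithm}[Mode and median monitor]\label{alg:decide}
Keep a candidate $v\in\Sigma$, which is the output, and a register $s$ with initial value $1$. In round $k$, check whether $\gamma\cdot g_k>1/s$ for all $\gamma\in\Gamma_v$. If the check fails, increment $s$ and replace $v$ by the next letter in a fixed cyclic order of $\Sigma$.
\end{algorithm}

\begin{theorem}\label{thm:decide}
If $g_k\to f$, then the output of Algorithm~\ref{alg:decide} converges to a letter $a$ if and only if $\mu(f)=a$.
\end{theorem}
\begin{proof}
Suppose that the output converges to $a$. Every failure changes the output, so there are finitely many failures and $s$ is eventually constant. In the limit $\gamma\cdot f\ge1/s>0$ for all $\gamma\in\Gamma_a$, so $\mu(f)=a$ by~\eqref{eq:gamma}.

Conversely, let $\mu(f)=a$. Then $a$ passes the check whenever $k$ and $s$ are large enough. Infinitely many failures would make $a$ the candidate at such a time, after which no failure could occur. So there are finitely many failures and the output converges. By the first part its limit is $a$.
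\end{proof}

Together with Proposition~\ref{prop:conv}, Theorems~\ref{thm:sample} and~\ref{thm:decide} give the upper bound in Theorem~\ref{thm:main}(1), and Theorems~\ref{thm:measure} and~\ref{thm:decide} give Theorem~\ref{thm:main}(2).

The saved counters are not hidden in large values or in a large control. After $n$ letters, every counter is at most $n$. By coding $g_k$ in a single register, we can use the same program for all alphabets, with only the two letters $\sigma$ and $v$ added to the control. The monitors then have $O(|\Sigma|^2)$ locations, as does the mode monitor of~\cite{FHK}.

\section{Monitoring General Frequency Properties}\label{sec:general}

A \emph{frequency formula}~\cite{FHK} is a Boolean combination $\phi$ of atoms $\sum_\sigma\alpha_\sigma f_\sigma>\alpha$ with integer coefficients. Evaluated on the empirical frequencies of finite words, it defines a Boolean statistic.

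\begin{definition}[Stability]
A formula $\phi$ is \emph{stable} at a distribution $f$ if it has the same truth value at all distributions that are sufficiently close to $f$ and vanish wherever $f$ does.
\end{definition}

In particular, $\phi$ is stable at $f$ if the two sides of each atom differ at $f$.

\begin{theorem}\label{thm:formula}
Every frequency formula $\phi$ can be limit monitored with two counters over the Markov chains at whose frequencies $\phi$ is stable. It can be limit monitored with three counters over the ergodic generators with this property.
\end{theorem}
\begin{proof}
In round $k$, if $g_k\ne0$, normalize $g_k$ to a distribution and output the value of $\phi$ there. By Theorem~\ref{thm:sample} or~\ref{thm:measure}, these distributions almost surely tend to $f$ and eventually vanish wherever $f$ does. The same holds for the empirical frequencies of the prefixes. So the monitor and the statistic both converge to the value of $\phi$ at $f$.
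\end{proof}

In~\cite[Section 6]{FHK}, a bound of four counters is stated for all formulas over all Markov chains. The argument given there is valid when the two sides of each atom differ at $f$. The next theorem shows that, under Definition~\ref{def:limit}, the unrestricted statement fails for $|\Sigma|\ge6$. Its proof starts with the counting of configurations that~\cite{FHK} uses for real-time monitors.

\begin{theorem}\label{thm:ties}
Let $a\in\Sigma$. Limit monitoring $\phi=\bigwedge_{\sigma\ne a}f_a>f_\sigma$ over all Markov chains requires at least $|\Sigma|-1$ counters.
\end{theorem}
\begin{proof}
Let $\Sigma=\{a,b_1,\dots,b_m\}$, and consider a monitor with fewer than $m$ counters. The $n^m$ words $b_1^{i_1}\cdots b_m^{i_m}$ with $1\le i_j\le n$ lead to $O(n^{m-1})$ configurations. For large $n$, two different such words $u,u'$ lead to the same configuration. Name them so that $|u|_b>|u'|_b$ for some letter $b\neq a$.

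Let $v$ consist of the letters $b_j$ needed to raise each of their counts in $u$ to $n$, followed by $a^n$. Let $v'$ do the same for $u'$, followed by $a^{n+1}b_1\cdots b_m$. Each of the two \emph{blocks} $vu$ and $v'u'$ contains all letters equally often. Let $\Pc$ generate $u$ followed by independent, uniformly chosen blocks, and let $\Pc'$ generate $u'$ followed by such blocks. Both are connected Markov chains: take one state for each position of each block, and start inside the appropriate block.

Put $\delta(w)=|w|_b-|w|_a$. We have $\delta\ge0$ on all prefixes of $uvu$ and $\delta\ge-1$ on all prefixes of $u'v'u'$. Under $\Pc$, every block begins at the value $\delta(u)\ge\delta(u')+1$. So $\delta$ is never negative, and $\phi$ is always false. Under $\Pc'$, the letter $a$ is the mode right after the factor $a^{n+1}$ of every block $v'u'$. So $\phi$ is almost surely true infinitely often.

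A limit monitor must therefore converge to false almost surely over $\Pc$, but not over $\Pc'$. This is impossible, since its output sequences after $u$ and after $u'$ have the same law.
\end{proof}

Thus the mode needs two counters, while the statement that $a$ is the mode needs about $|\Sigma|$. The difference comes from ties. A tie for the highest frequency always makes the mode diverge, but whether it makes $\phi$ diverge can depend on exact letter counts.

\section{Conclusion}

We have shown that limit monitoring the mode or the median over Markov chains takes exactly two counters, and that pathwise monitoring of the mode over three or more letters takes exactly three. We close with three questions.

First, for limit monitoring over stationary ergodic processes, and for pathwise monitoring of the median over three or more letters, our results leave the optimal number at two or three. The adversary of Theorem~\ref{thm:two} is not stationary.

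Second, the two-counter monitor inspects only $O(\log n)$ of the first $n$ letters. We do not know the best trade-off between the number of counters and the rate of convergence.

Third, Theorem~\ref{thm:ties} raises the question of which families of frequency formulas can be limit monitored with a bounded number of counters over all Markov chains.

\appendix

\section{Proofs of Section~\ref{sec:problem}}

\begin{proof}[Proof of Proposition~\ref{prop:conv}]
If $\mu(f)=a\in\Sigma$, then almost surely the strict inequalities~\eqref{eq:gamma} hold for the letter counts of all long prefixes.

Conversely, suppose that $\mu$ converges almost surely to $a\in\Sigma$, and let $\gamma\in\Gamma_a$. The sums $\sum_{i\le n}\gamma_{w_i}$ are eventually positive, so $\gamma\cdot f\ge0$. Theorem~\ref{thm:rec} excludes equality. Hence $\mu(f)=a$.

Finally, $\mu$ never converges to $\bot$. The mode exists whenever the largest letter count has just increased, and the median exists for every word of odd length.
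\end{proof}

\section{Proofs of Section~\ref{sec:lower}}

\subsection{One Counter}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $K$ bound the constants of the monitor. The pairs $(q,\min(x,K+1))$ determine the edges taken and form a deterministic finite automaton. Some word leads into a bottom strongly connected component of this automaton. That word has positive probability under both processes, so we may assume that the monitor starts there, in a configuration $(q,x_0)$. Under both processes, every pair of the component is almost surely visited infinitely often. If some pair has second entry at most $K$, then one configuration recurs under both, and $v=v'$.

Otherwise no edge taken assigns a constant, so every step adds a number between $0$ and $K$ to the counter. The counter values at successive visits to $q$ form a random walk with nonnegative integer steps of finite mean. The set of possible steps is the same for both processes. If it is $\{0\}$, then again a configuration recurs. Otherwise let $\delta$ be its greatest common divisor.

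By the renewal theorem~\cite[Chapter XIII]{Feller}, a random walk from $0$ whose steps are positive integers with greatest common divisor $\delta$ and finite mean $m$ visits $n\delta$ with probability tending to $\delta/m$. We apply this after deleting the zero steps. Under either process, the probability of visiting $(q,x_0+n\delta)$ thus has a positive limit. By Fatou's lemma, for any infinite set of these configurations, infinitely many of its members are visited with positive probability. Hence all but finitely many of them have output $v$, and all but finitely many have output $v'$.
\end{proof}

\subsection{A Normal Form for Two Counters}

We write configurations as $(q,x,y)$. We may assume that every edge results in $x\le y$: the monitor can compare the two new values, store the smaller in $x$, and remember any exchange in its location. The \emph{gap} is $y-x$ and the \emph{width} is $\min(x,y-x)$. An edge is a \emph{translation} if its update is $(x,y):=(x+c,y+c')$. If $K$ bounds the constants of the monitor, inspection of the possible tests and updates gives two facts.
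\begin{itemize}
\item[(F1)] At width greater than $K$, the edge taken depends only on the location and the letter.
\item[(F2)] A translation changes the width by at most $K$. Any other edge results in width at most~$K$.
\end{itemize}
For a monitor $\A$ and a map $h$ from letters to nonempty words, let $\A\circ h$ be the monitor that does on $\sigma$ what $\A$ does on $h(\sigma)$. It is a counter monitor with the same locations, counters, and output function, because terms are closed under substitution.

\begin{lemma}\label{lem:normal}
If Theorem~\ref{thm:two} fails, then there are a two-counter monitor $\Cm$ over $\{0,1\}$ and a bound $K\ge1$ on its constants with the following properties.
\begin{itemize}
\item[(N1)] On every word in which $1$ has frequency $\theta$, the output converges to $a$ if $\theta<\frac12$ and to $b$ if $\theta>\frac12$.
\item[(N2)] Let $q$ be the location of a reachable configuration of width greater than $K$. From every configuration at $q$ of width greater than $K$, the letter $i$ keeps the location and adds to $(x,y)$ a fixed vector $e_q(i)=(\alpha,\beta)$ with $K\ge\alpha>\beta\ge0$.
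\end{itemize}
\end{lemma}

\begin{proof}
Let $\A$ be a two-counter pathwise monitor of the mode, with locations $Q$ and constants at most $K_0\ge1$. Write $\one=(1,1,1)$.

\emph{Step 1: fixing the location.}
Let letters act on $Q\cup\{\dagger\}$ as follows. If the edge taken from $q$ on $\sigma$ at width greater than $K_0$ is a translation to $q'$, put $q\cdot\sigma=q'$. Otherwise put $q\cdot\sigma=\dagger$, and let $\dagger\cdot\sigma=\dagger$. Choose a word $e$ for which the image $I$ of its action has minimal size. Prepending letters to $e$ does not change $I$, so we may assume that $e$ contains each letter exactly $t$ times. By minimality, $\sigma e$ permutes $I$. Hence $h(\sigma)=(\sigma e)^{|I|!}$ maps everything into $I$ and fixes $I$ pointwise. Let $H$ be the common length of the words $h(\sigma)$.

If $w$ has frequencies $f$, then $h(w)$ has frequencies $(f+t\one)/(1+3t)$. So $\B=\A\circ h$ is again a pathwise monitor of the mode.

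Put $K_1=(H+1)K_0$, and suppose that $\B$ reaches a configuration at $q$ of width greater than $K_1$. By (F2), the last $H$ steps of $\A$ were translations from width greater than $K_0$. Thus $q\in I\setminus\{\dagger\}$, and $q\cdot h(\sigma)=q$ for all $\sigma$. By (F1) and (F2), from any configuration at $q$ of width greater than $K_1$, the monitor $\B$ on $\sigma$ stays at $q$ and adds a fixed vector $E_q(\sigma)\in\N^2$. Extend $E_q$ linearly to $\Z^3$, and let $d_q$ be its second coordinate minus its first.

\emph{Step 2: $d_q(\one)<0$ for every such $q$.}
Suppose that $d_q(\one)\ge0$. The kernel of $E_q$ contains an integer vector $\mathbf v$ that is not constant. Indeed, the kernel is nonzero, and if it contains $\one$, then $E_q=0$ by nonnegativity. Choose $\mathbf r\in\Z^3$ with distinct entries and, changing its sign if necessary, with $d_q(\mathbf r)\ge0$. Put
\[
\mathbf p_\pm=n\one\pm m\mathbf v+\mathbf r .
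\]
For large $m$, the vector $\mathbf p_+$ has a unique largest entry, at a letter where $\mathbf v$ is maximal. Likewise $\mathbf p_-$ has a unique largest entry, at a letter where $\mathbf v$ is minimal. For $n$ larger still, both vectors are positive. Let $u_\pm$ be words with these letter counts. They have different modes, while $E_q(\mathbf p_+)=E_q(\mathbf p_-)$ and $d_q(\mathbf p_\pm)\ge0$.

There is a reachable configuration at $q$ from which both $u_+^\omega$ and $u_-^\omega$ keep the width above $K_1$. If $d_q=0$, any reachable one of width greater than $K_1$ will do. Otherwise some letter has $d_q>0$, and we first repeat it until the gap exceeds $K_1$ by more than any loss within $u_+$ or $u_-$. From there, the two runs are in the same configuration after each number of periods. But their outputs must converge to different letters, a contradiction.

\emph{Step 3: two letters.}
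Put $h'(0)=(abc)^na$ and $h'(1)=(abc)^nb$, with $n$ so large that $d_q$ is negative on the letter counts of both words, for all $q$ as above. Let $\Cm=\B\circ h'$. Under $h'$, frequency $\theta$ becomes $(n+1-\theta,\,n+\theta,\,n)/(3n+1)$, which gives (N1). Property (N2) holds for any $K\ge K_1+(3n+1)HK_0$ that bounds the constants of $\Cm$.
\end{proof}

\subsection{Races}

We fix $\Cm$ and $K$ as in Lemma~\ref{lem:normal} and work toward a contradiction. Put $W=2K$. A configuration is \emph{wide} if its width exceeds $W$. A \emph{start} is a wide configuration with $x\le2W$.

For $0\le j\le W$ and $N>3W$, we call $(q,j,N)$ \emph{low} and $(q,N,N+j)$ \emph{high}. Such a configuration has \emph{level} $N$. Its \emph{type} $\tau$ consists of $q$, $j$, and whether it is low or high, and we denote the configuration by $(\tau,N)$. Every configuration with $y>4W$ is wide or has a type. Let $\ell$ be the number of types.

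\begin{lemma}\label{lem:step}
Let $\tau$ be the type of a reachable configuration and let $i$ be a letter. One of the following holds for all $N>3W$, with $\tau'$, $q$, $j$, and $c\ge0$ independent of $N$. On $i$, the configuration $(\tau,N)$ moves to
\begin{itemize}
\item[(a)] the configuration $(\tau',N+c)$; or
\item[(b)] the start $(q,j,N+c)$; or
\item[(c)] a configuration with $y\le2W$.
\end{itemize}
Moreover, from $\tau$ some word of length at most $\ell$ leads through moves (a) to a move (b) or (c).
\end{lemma}
\begin{proof}
The type determines all tests, and hence the edge. Each new counter value is either a constant of size at most $W+K$, or $N+c$ for a constant $c\ge0$. If both are constants, we have (c). If only the new $x$ is a constant, we have (a) when it is at most $W$, and (b) otherwise. If neither is a constant, we have (a) provided that the new gap is at most $W$. From a low configuration both values are then derived from $y$, so the new gap is at most $K$. From a high configuration of gap at most $K$, the new gap is at most $2K$ by (F2). From a high configuration of gap greater than $K$, the gap decreases by (N2).

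Suppose that only moves (a) are possible from a reachable $(\tau,N)$ onward. Then from there $\Cm$ is a one-counter monitor, with types as locations and the level as counter. By (N1), it converges almost surely to $a$ and to $b$ on i.i.d.\ inputs with $\theta=\frac14$ and $\theta=\frac34$, respectively. This contradicts Theorem~\ref{thm:one}. A shortest word that ends with a move (b) or (c) repeats no type, so it has length at most $\ell$.
\end{proof}

A \emph{race} is a run from a start, at a location $q$ as in (N2), to the first configuration that is not wide. During a race the location is fixed, neither counter decreases, and each letter decreases the gap. So a word labels a race exactly when the gap obtained by adding up the vectors $e_q(i)$ exceeds $W$ before the last letter and is at most $W$ after it. A race that starts with $y>4W$ ends in a high configuration and has at least $(y-3W)/K$ letters.

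We call $q$, and the races at $q$, \emph{flexible} if $e_q(0)$ and $e_q(1)$ are linearly independent, and \emph{rigid} otherwise. Let $D\ge1$ be a common multiple of the determinants of these pairs of vectors over all flexible $q$. Then
\begin{equation}\label{eq:lattice}
D\Z^2\subseteq\Z e_q(0)+\Z e_q(1)\qquad\text{for every flexible }q.
\end{equation}
The \emph{class} of a start $(q,j,N)$ is $(q,j,N\bmod D)$. There are finitely many classes. We can therefore fix $Y\ge4W$ such that
\begin{itemize}
\item[(Y1)] every race that starts with $y>Y$ has more than $K(\ell+K+1)$ letters;
\item[(Y2)] every class that contains a reachable start with $y>Y$ contains infinitely many reachable starts.
\end{itemize}
A configuration is \emph{small} if $y\le Y$. We define a \emph{strategy} that chooses a letter in each reachable configuration that is not small. In a wide configuration it chooses $0$. In a configuration of type $\tau$ it chooses the first letter of a fixed shortest word given by Lemma~\ref{lem:step}. Until it meets a small configuration, a run that follows the strategy alternates between races labeled by zeros and \emph{connectors} of at most $\ell$ letters.

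\begin{lemma}\label{lem:play}
Possibly after exchanging $0$ with $1$ and $a$ with $b$, there is a reachable configuration from which the strategy never meets a small configuration.
\end{lemma}
\begin{proof}
The initial configuration is small, and there are finitely many small configurations. So there is a reachable small configuration $s$ that can be reached back from every small configuration reachable from $s$. Let $\ell'$ bound the number of letters needed to return. By symmetry, assume that the output at $s$ is not $a$.

From $s$, read $0^n$ with $n>\ell+\ell'$ and then follow the strategy. Suppose that this meets a small configuration, and return from there to $s$. Every connector except the first follows a complete race, which has more than $\ell$ zeros by (Y1). So the resulting cycle has more zeros than ones. Repeating it gives a word with $\theta<\frac12$ that visits $s$ infinitely often, contrary to (N1).
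\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The infinite run given by Lemma~\ref{lem:play} contains infinitely many races. We distinguish two cases.

\medskip\noindent
\emph{Case 1: all but finitely many races are rigid.}
Consider a rigid race at $q$ with label $0^m$, and let $\alpha_i$ be the first coordinate of $e_q(i)$. Then $\alpha_1e_q(0)=\alpha_0e_q(1)$. Write $m=t\alpha_1+r$ with $1\le r\le\alpha_1\le K$. The word $1^{t\alpha_0}0^r$ labels a race with the same start and the same end. Make this replacement in every rigid race. The original and the modified run have the same configuration at the end of each race, so their outputs cannot converge to different letters.

If $y\to\infty$ along the original run, the lengths of the races tend to infinity. The two input words then have $\theta=0$ and $\theta=1$, contrary to (N1).

Otherwise a configuration repeats. The strategy depends only on the configuration, so both input words are ultimately periodic. By (Y1), we have $m>\ell$ and $t\alpha_0\ge(m-K)/K>\ell+K\ge\ell+r$. Thus the original word has $\theta<\frac12$ and the modified word has $\theta>\frac12$, again contrary to (N1).

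\medskip\noindent
\emph{Case 2: infinitely many races are flexible.}
Two of them have starts $(q,j,N)$ and, later, $(q,j,N'')$ of the same class. Let the first end in the high configuration $(q,N',N'+j')$, and let $r\ge0$ be the number of races strictly between the two. Put $G=(4K)!$ and $M=DG^r$, and define the configurations
\[
S_k=(q,\ N'+kM,\ N'+j'+kM)\qquad(k\in\N).
\]
Let $u$ be $0001$ or $0111$. We prove the following.
\begin{quote}
$(*)$ For every infinite $J\subseteq\N$ there is an input word that has the same frequencies as $u^\omega$ and visits $S_k$ for infinitely many $k\in J$.
\end{quote}
By (N1), applying $(*)$ with $u=0001$ shows that all but finitely many $S_k$ have output $a$. Applying it with $u=0111$ shows the same for $b$, which is the desired contradiction. Below, $e_p(u)$ is the sum of the vectors $e_p(i)$ over the letters of $u$.

\emph{From $S_k$ to a start.}
Consider a race at a location $p$, and let $e_p(u)=(\alpha,\beta)$, so that $1\le\alpha-\beta\le4K$. Raise $y$ at its start by a multiple $\Delta\ge0$ of $G$. After reading $u^{\Delta/(\alpha-\beta)}$, both counters exceed their values at the original start by $\Delta\alpha/(\alpha-\beta)$. The original label now completes the race, in the same type and with the level raised by this amount. By Lemma~\ref{lem:step}, a connector passes an increase of the level on to the value of $y$ at the next start.

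Apply this to the $r$ intermediate races in turn, beginning with $\Delta=kM$. After $i$ of them, the increase is $k$ times a fixed multiple of $DG^{r-i}$. We obtain a word that leads from $S_k$ to
\[
(q,\ j,\ N''+\kappa Mk),
\]
where $\kappa\ge1$ does not depend on $k$ and $\kappa M$ is a multiple of $D$. This word consists of $r$ powers of $u$, of total length $O(k)$, and a bounded number of other letters.

\emph{From a start to $S_l$.}
Now let $(\alpha,\beta)=e_q(u)$ and $\rho=\alpha/(\alpha-\beta)$. Since $q$ is flexible and $u$ contains both letters, $\beta>0$ and so $\rho>1$. Let $n\to\infty$ with $n\equiv N\pmod D$, and let $lM/n\to\rho$. The displacement of the counters from $(q,j,n)$ to $S_l$ is that of the original race from $(q,j,N)$ plus $(lM,\ lM-n+N)\in D\Z^2$. By~\eqref{eq:lattice}, it equals $m_0e_q(0)+m_1e_q(1)$ for integers $m_0,m_1$. Divided by $n$, it tends to $(\rho,\rho-1)=e_q(u)/(\alpha-\beta)$. Linear independence gives
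\[
m_i/n\to|u|_i/(\alpha-\beta)>0\qquad(i=0,1).
\]
So eventually we can arrange $m_0$ zeros and $m_1$ ones as a power of $u$ followed by $o(n)$ letters, of which the last is $0$. The gaps before and after this last letter are those of the original race. Hence this word, of length $\Theta(n)$, labels a race from $(q,j,n)$ to $S_l$. In particular, by (Y2), $S_l$ is reachable for arbitrarily large $l$.

\emph{Steering.}
Put $R=\rho\kappa>1$ and combine the two constructions. There are $k_*$ and $\varepsilon>0$ such that a word leads from $S_k$ to $S_l$ whenever $k\ge k_*$ and $|l/k-R|\le\varepsilon$. As $k\to\infty$ and $l/k\to R$, this word has length $\Theta(k)$ and consists of $r+1$ powers of $u$ and $o(k)$ other letters.

Choose a large $l_0$ such that $S_{l_0}$ is reachable, and choose $l_1,l_2,\ldots\in J$ with $l_{i+1}\ge l_i^2$. Join $l_i$ to $l_{i+1}$ by a geometric progression with $\lfloor\log_R(l_{i+1}/l_i)\rfloor$ steps, and round its terms to integers. This gives a sequence $k_0=l_0,k_1,k_2,\dots$ that contains every $l_i$ and satisfies $k_{i+1}/k_i\to R$. If $l_0$ is large enough, all terms are at least $k_*$ and all ratios are within $\varepsilon$ of $R$.

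Concatenate a word that reaches $S_{k_0}$ with the words from $S_{k_i}$ to $S_{k_{i+1}}$ for $i=0,1,\dots$. A prefix that ends within the $i$th of these words has length $\Omega(k_i)$. Its number of ones differs from $|u|_1/4$ times its length by at most $\sum_{i'\le i}o(k_{i'})=o(k_i)$, because the $k_i$ grow geometrically. This proves $(*)$.
\end{proof}

\section{Proofs of Section~\ref{sec:upper}}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
A letter that does not occur always has estimate $0$, so we only have to prove convergence. Let $(X_t)$ be the sequence of states, $p$ the transition matrix, and $\pi$ the stationary distribution. Let $d$ be the period, and let $C_i$, for $i\in\Z/d\Z$, be the cyclic classes. For $q\in C_i$, the distribution $p^{nd+1}(q,\cdot)$ is supported on $C_{i+1}$, and $p^{nd+1}(q,q')\to d\,\pi(q')$ for all $q'\in C_{i+1}$ as $n\to\infty$~\cite[Section 1.8]{Norris}. Fix $\sigma$, and let $F_i\in[0,1]$ be the sum of $d\,\pi(q)$ over the states $q\in C_i$ with label $\sigma$. The average of the $d$ numbers $F_i$ is $f_\sigma$.

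Consider the call for $\sigma$ in a round $k>d$, with read positions $t_1<\dots<t_k$. Let $\xi_j$ indicate that the letter at $t_j$ is $\sigma$. Let $\mathcal F_j$ be generated by the states at all positions that the monitor has read up to and including $t_j$, in this or any earlier call. The monitor ignores all other letters, so $t_{j+1}$ is $\mathcal F_j$-measurable. By the Markov property, the law of $X_{t_{j+1}}$ given $\mathcal F_j$ is $p^{t_{j+1}-t_j}(X_{t_j},\cdot)$.

Let $C_i$ be the class of $X_{t_1}$. By Lemma~\ref{lem:gaps}, there are deterministic numbers $\varepsilon_k\to0$ with
\[
\bigl|\mathbb E(\xi_{j+1}\mid\mathcal F_j)-F_{i+j}\bigr|\le\varepsilon_k\qquad(1\le j<k).
\]
Any $d$ consecutive numbers $F_{i+j}$ sum to $df_\sigma$. With $Z_k=\sum_{j=1}^{k-1}\bigl(\xi_{j+1}-\mathbb E(\xi_{j+1}\mid\mathcal F_j)\bigr)$, we get
\[
|g_k(\sigma)-f_\sigma|\le\frac{|Z_k|}{k}+\varepsilon_k+\frac{d+1}{k}.
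\]
The sum $Z_k$ consists of fewer than $k$ martingale differences bounded by $1$. Azuma's inequality gives $\mathbb P(|Z_k|\ge\delta k)\le2e^{-\delta^2k/2}$ for every $\delta>0$. By the Borel--Cantelli lemma, $Z_k/k\to0$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
Let $w$ have frequencies $f$, and consider the call for $\sigma$ in round $k$. Suppose that it begins after $T$ letters, with $x=N$. Each call at least doubles $x$, so $N\ge2^{k-1}$. Step~1 consumes $N$ letters and ends with $z/x=(1+g)/2$, where
\[
g=\frac{|w_{..T+N}|_\sigma-|w_{..T}|_\sigma}{N}.
\]

\emph{The returned value is close to $g$.}
All multiplications of $x$ are exact, and so are those of $z$ by $2$ and $3$. Let $\rho>1$ be the least of the factors $p_i$ and $p_0/p_i$ for $1\le i\le h$. Number the multiplications of $z$ prescribed by step~2 by $n=0,1,\dots$. The $n$th one starts with $z\ge N\rho^n$. By~\eqref{eq:mult}, its result exceeds the exact product by a factor of at most $1+p_0/(N\rho^n)$. The accumulated error factor therefore lies in $[1,e^{C/N}]$, where $C=p_0\rho/(\rho-1)$, however long the call lasts.

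Put $\eta=e^{C/N}-1=O(2^{-k})$. The $l$th test succeeds exactly when $s_l\le(1+g)(1+\eta_l)/2$, for some $\eta_l\in[0,\eta]$. So it succeeds if $(l+1)/k\le g$, and it fails if $l/k\ge g+2\eta$. Hence
\[
|g_k(\sigma)-g|\le2/k+2\eta .
\]
If $\sigma$ does not occur in $w$, then $g=0$, and all tests fail as soon as $2\eta\le1/k$.

\emph{The number $g$ is close to $f_\sigma$.}
Every consumed letter increments $x$, or increments $z$ during a call. The number of increments of $z$ in a call is at most the final value of $z$, which is at most $e^C$ times the value of $x$ at the end of that call. These values of $x$ at least double from call to call. Therefore
\[
T\le N+e^C(N+N/2+N/4+\cdots)=(1+2e^C)N .
\]
Since $|w_{..n}|_\sigma=f_\sigma n+o(n)$, we conclude that $g=f_\sigma+o(T+N)/N\to f_\sigma$ as $k\to\infty$.
\end{proof}

\end{document}
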